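\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\ve}{\varepsilon}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\bb}{\mathbf b}
\newcommand{\cc}{\mathbf c}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Eis}{\operatorname{Eis}}
\newcommand{\nr}{\operatorname{nr}}
\DeclareMathOperator*{\CT}{CT}
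\DeclareMathOperator*{\Res}{Res}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title[Quadric surfaces with arbitrary weights]{The optimal error term for quadric surfaces with an arbitrary weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guria, Sharma and Singh counted the integer zeros of size $X$ of a quaternary quadratic form with an arbitrary weight $A(x_1)$ on one coordinate. They impose two conditions on the form, and their result is an asymptotic formula only when $A$ does not correlate with a certain quadratic character. We prove a formula for every non-singular form and every $A$, with error $O(\min\{X\|A\|_2,\,X^{39/64+\ve}\|A\|_1\})$. The first bound is sharp up to a constant. The best possible exponent in the second is exactly $1/2+\theta$, where $\theta\le 7/64$ is the true exponent in the Ramanujan conjecture for cusp forms on $\PGL_2$ of root number $+1$.
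\end{abstract}
\maketitle

\section{Introduction}

The integer zeros of a quadratic form in four variables lie just beyond the reach of the classical circle method. Heath-Brown \cite{HB} counted them by the delta method. A finer question is what happens when one coordinate is confined to a thin set. Guria, Sharma and Singh \cite{GSS} recently treated this question in general form, by weighting the first coordinate with an arbitrary sequence. In this paper we remove the hypotheses of their theorem and determine the true size of the error term.

Let $F(\x)=\x^TM\x$, where $M\in M_4(\Z)$ is symmetric, and write
\[
M=\begin{pmatrix}m_0&\mathbf r^T\\ \mathbf r&N\end{pmatrix},\qquad \Delta=\det M\ne0 .
\]
We assume that $F$ has a non-trivial rational zero, since otherwise there is nothing to count. Let $\chi$ be the primitive character attached to $\Q(\sqrt\Delta)$, so that $\chi=1$ if $\Delta$ is a square. Fix $w\in C_c^\infty((0,\infty)\times\R^3)$, and a compact interval $J\subset(0,\infty)$ such that $w$ vanishes for $x_1\notin J$. For a complex sequence $A$ put
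\[
\mathcal N_A(X)=\sum_{\substack{\x\in\Z^4\\F(\x)=0}}A(x_1)\,w\Big(\frac{\x}{X}\Big),\qquad
\|A\|_j=\Big(\sum_{n/X\in J}|A(n)|^j\Big)^{1/j}.
\]
Let $\sigma_\infty(n/X)$ and $\mathfrak S_F(n)$ be the singular integral and singular series of the fibre $x_1=n$; they are defined below. If $\Delta$ is not a square and $\det N\neq0$, then \cite[Theorem 1.1]{GSS} states that, for any $R>1$,
\begin{multline}\label{gss}
\mathcal N_A(X)-X\sum_nA(n)\sigma_\infty(n/X)\mathfrak S_F(n)\\
\ll X^{\ve}\Big(X^{7/8}\|A\|_1+XR^{-1/130}\|A\|_1+XR^{1/4}\|A\|_2+XR\,E_A(X,R)\Big),
\end{multline}
where
\[
E_A(X,R)=\sup_{c\ll R,\ t\ll X/c}\Big|\sum_{n\le t}A(cn)\chi(n)\Big|.
\]

To go further one needs the complete main term. The zeros of $F$ with $x_1=n$ correspond to the points of $n^{-1}\Z^3$ on the smooth affine quadric
\[
Y:\quad F(1,\y)=0 .
\]
At each place $\nu$ let $\tau_\nu$ be the measure $dy_1\,dy_2/|\partial F/\partial y_3|_\nu$ on $Y(\Q_\nu)$. Let $\Phi_{p,k}$ be the indicator function of $Y(\Q_p)\cap p^{-k}\Z_p^3$, and let $\phi_a(\y)=w(a,a\y)$. The local densities of \cite{GSS} are
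\begin{equation}\label{densities}
\sigma_p(n)=|n|_p\int\Phi_{p,v_p(n)}\,d\tau_p,\qquad \sigma_\infty(a)=a\int\phi_a\,d\tau_\infty .
\end{equation}
Put $\mathfrak S_F(n)=\prod_p\sigma_p(n)$, and let $\tau=\prod_\nu\tau_\nu$ be the Tamagawa measure on $Y(\A)$. If $\det N\ne0$, a product $\prod_px_p$ of this kind means $L(1,\chi)\prod_p(1-\chi(p)/p)x_p$, with the factor $L(1,\chi)$ omitted when $\chi=1$. If $\det N=0$ it is an ordinary product. For $\phi\in C_c^\infty(Y(\R))$ define
\[
\Phi_{n,\phi}=\phi\otimes\bigotimes_p\Phi_{p,v_p(n)},\qquad I(n,\phi)=\int_{Y(\A)}\Phi_{n,\phi}\,d\tau .
\]
Thus $I(n,\phi_{n/X})=X\sigma_\infty(n/X)\mathfrak S_F(n)$.

If $\det N\neq0$ and $\Delta$ is not a square, choose $\y_0\in Y(\Q)$ and consider the Hilbert symbols
\[
\beta_\nu(\y)=\big((1,\y_0)^TM(1,\y),\ \Delta\big)_\nu,\qquad \beta=\prod_\nu\beta_\nu .
\]
Inserting $\beta_\nu$ and $\beta$ in the integrals above defines $\sigma_p^\chi$, $\sigma_\infty^\chi$, $\mathfrak S_F^\chi$ and $I^\chi$.

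If $\Delta$ is a square, then $Y$ is ruled by rational lines $\ell=y_\ell+\Q u_\ell$, where we take $u_\ell\in\Z^3$ primitive. We put
\[
Z(s,\Phi)=\sum_{\ell\subset Y}|u_\ell|^{-s}\int_\A\Phi(y_\ell+tu_\ell)\,dt .
\]
For $\det N=0$ this is a finite sum. For $\det N\ne0$ it converges when $\Re s>0$ and continues meromorphically to $s=0$; we write $\CT$ for the constant term of a Laurent series. In that case we also put $\cH=\prod_\nu\cH_\nu$, where
\[
\cH_\nu(\y)=\|u\|_\nu\|u'\|_\nu\,/\,|u^TNu'|_\nu
\]
and $u,u'$ are direction vectors of the two lines through $\y\in Y(\Q_\nu)$. The main term for the fibre $x_1=n$ is
\begin{equation}\label{mainterm}
\cM(n,\phi)=\begin{cases}
I(n,\phi)+I^\chi(n,\phi),&\det N\ne0,\ \Delta\ne\square,\\[2pt]
\frac12\int\Phi_{n,\phi}\log\cH\,d\tau+\CT_{s=0}Z(s,\Phi_{n,\phi}),&\det N\ne0,\ \Delta=\square,\\[2pt]
I(n,\phi),&\det N=0,\ \Delta\ne\square,\\[2pt]
Z(0,\Phi_{n,\phi})-I(n,\phi),&\det N=0,\ \Delta=\square.
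\end{cases}
\end{equation}

Finally, let $\theta\ge0$ be the least number with the following property. If $\pi$ is a cuspidal representation of $\PGL_2$ over $\Q$ with root number $+1$, and $p$ is a prime, then $\pi_p$ is either tempered or induced from a character of absolute value $|\cdot|^\alpha$ with $0<\alpha\le\theta$. The Ramanujan conjecture predicts that $\theta=0$, and Kim and Sarnak \cite{KS} proved that $\theta\le7/64$. Our main result is the following.

\begin{theorem}\label{main}
For every $F$ as above, every complex sequence $A$ and every $X\ge1$,
\[
\mathcal N_A(X)=\sum_{n\ge1}A(n)\,\cM(n,\phi_{n/X})+\cR_A(X),
\]
where
\[
\cR_A(X)\ll_{F,w}X\|A\|_2\qquad\text{and}\qquad \cR_A(X)\ll_{F,w,\ve}X^{1/2+\theta+\ve}\|A\|_1 .
\]
If $N$ is definite, $\theta$ may be replaced by $0$. If $\det N=0$, then $\cR_A(X)\ll_{F,w}\|A\|_1$.
\end{theorem}

For the forms considered in \cite{GSS}, the first bound reads
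\[
\mathcal N_A(X)=X\sum_nA(n)\Big(\sigma_\infty(n/X)\mathfrak S_F(n)+\sigma^\chi_\infty(n/X)\mathfrak S^\chi_F(n)\Big)+O(X\|A\|_2).
\]
For $\det N\neq0$ and square $\Delta$, we show in Section \ref{refine} that
\begin{equation}\label{logshape}
\cM(n,\phi_{n/X})=X\sigma_\infty(n/X)\mathfrak S_F(n)\Big(\log n-\sum_{p\mid n}\frac{\log p}{p}\Big)+O(X).
\end{equation}
The next two theorems show that both general bounds of Theorem \ref{main} are optimal.

\begin{theorem}\label{sharp2}
Suppose that $\det N\ne0$. There is a constant $\mathfrak C(F,w)\ge0$ such that
\[
\sup_{\|A\|_2\le1}|\cR_A(X)|=(\mathfrak C(F,w)+o(1))X\qquad(X\to\infty).
\]
It vanishes only if $\cR_A(X)=0$ for all $A$ and $X$. Moreover, there is an integer $n_*=n_*(F)\geq 1$ such that $\mathfrak C(F,w)>0$ whenever, for some $a$, we have $\sigma_\infty(a)\ne0$ and $\phi_a$ vanishes on the discrete set $Y(\R)\cap n_*^{-1}\Z^3$. In particular, every such $F$ admits weights $w$ with $\mathfrak C(F,w)>0$.
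\end{theorem}

\begin{theorem}\label{sharp1}
Suppose that $\cR_A(X)\ll_{F,w}X^{1/2+\vartheta}\|A\|_1$ for all $F$ with $\det N\ne0$ and $\Delta$ not a square, and all $w\in C_c^\infty((0,\infty)^4)$. Then $\vartheta\ge\theta$.
\end{theorem}

We do not prove the square-root bound $\cR_A(X)\ll X^{1/2+\ve}\|A\|_1$ for indefinite $N$. Theorems \ref{main} and \ref{sharp1} show that its truth for all forms is equivalent to $\theta=0$.

\subsection{Applications}

\subsubsection{\textbf{Sequences that do not correlate with $\chi$}}
If we keep only the Hardy--Littlewood term, we obtain an improvement of every term of \eqref{gss}.

\begin{corollary}\label{cor}
If $\det N\ne0$ and $\Delta$ is not a square, then for any $R\ge1$ the left side of \eqref{gss} is
\[
\ll\min\big\{X\|A\|_2,\ X^{39/64+\ve}\|A\|_1\big\}+XR^{-1+\ve}\|A\|_1+X\,E_A(X,R).
\]
\end{corollary}

\subsubsection{\textbf{Short intervals and perfect powers}}
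Let $F$ be as in the corollary. If $A$ is the indicator function of an interval of length $1\le H\le X$, or of the $k$-th powers with $k\ge3$ odd, then the sums in $E_A(X,R)$ reduce to sums of $\chi$ over intervals. They are therefore bounded, and we may take $R=X^2$. For intervals the error is $O(XH^{1/2})$, in place of $O(X^{7/8}H+XH^{130/131})$ in \cite{GSS}. For odd powers it is $O(X)$, in place of $O(X^{1+1/k-1/(131k)})$. Theorem \ref{main} also covers even powers, for which $I^\chi$ is part of the main term.

\subsubsection{\textbf{A single fibre}}
The sequence $A$ may be supported on one integer. Thus every fibre $x_1=n$ is counted with error $O(n^{39/64+\ve})$. Huang \cite[Theorems 1.1 and 1.2]{Hu} counted the solutions of $f(\z)=mn^2$ with $\z\equiv n\boldsymbol\lambda\pmod L$, where $f$ is a ternary form and $n$ is a power of a fixed prime. His error term is $O(n(\log n)^{-c})$. These solutions form a fibre of the quaternary form $f(x_1\boldsymbol\lambda+L\bb)-mx_1^2$. So we obtain a power saving for all $n$, and \eqref{mainterm} identifies his secondary terms.

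\medskip
\noindent\textbf{Remarks.}
\begin{enumerate}
\item The term $I^\chi$ cannot be dropped. An example going back to Jones and Pall \cite{JP} is $F=(x_2+x_3+x_4)^2+(x_2-x_3)^2+4x_4^2-x_1^2$. It has no integer zeros with $x_1$ a prime $\equiv1\pmod4$, although all the local densities are positive. The factor $1+\beta$ is the density function of Borovoi and Rudnick \cite{BR}, and it describes the Brauer--Manin obstruction \cite{CTX}. The remarks in \cite{GSS} anticipate that further main terms exist and that the case $\det N=0$ is elementary, but contain no theorem in these cases.
\item The use of Hecke operators on such fibres is well established; see \cite{COU,GO}, and \cite{BO} for $S$-integral points. For definite $N$ one can also use theta series and the Shimura lift \cite{Sh,DSP,BG}. For non-square $\Delta$ and $n$ prime to $2\Delta\det N$, our pointwise bound is an estimate of this known type. Square discriminants were studied in \cite{OS,KK}, mainly for a fixed quadric, and by Baier \cite{Ba} for the form $x^2+y^2-z^2$. Links between Diophantine exponents and the Ramanujan conjecture appear in \cite{GGN}. The contribution of this paper is the formula for all $F$ and all $n$, the bound $X\|A\|_2$ with no loss, and Theorems \ref{sharp2} and \ref{sharp1}.
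\end{enumerate}

\subsection*{Notations}
Implied constants may depend on $F$, $w$ and $\ve$, and they hide no power of $X$. The norm $\|\cdot\|_\nu$ on $\Q_\nu^3$ is Euclidean for $\nu=\infty$ and is the maximum norm otherwise. Functions $\phi$ on $Y(\R)$ are supported in a fixed compact set, and $\|\phi\|$ is a $C^j$-norm. We write $\cS(f)$ for an archimedean $L^2$-Sobolev norm. The orders of these two norms are bounded, but may change from line to line. The Mellin transform of $W$ is $\widetilde W$, and $L^S$ denotes an Euler product over the primes outside $S$.

\section{Outline of the proof}

\subsection{The main term}
Suppose that $\det N\ne0$. Then $Y=G/T$, where $G$ is an inner form of $\PGL_2$ and $T$ is a torus. As in \cite{DRS}, the count on a fibre is the value at the identity of an automorphic function. If $\Delta$ is not a square, this function has compact support, and the main term is its projection to the characters of $G$. If $\Delta$ is a square, it is not integrable. We then assign each point to the line of smaller height through it, as in Dirichlet's hyperbola method. This isolates an Eisenstein series, whose subtraction is a regularisation in the manner of \cite{Za}. In both cases the remainder is square-integrable and depends equivariantly on the test function.

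\subsection{The error term}
All the functions $\Phi_{n,\phi}$ come from a single test function by applying Hecke operators. At the bad primes this follows from a $p$-adic form of the wavefront lemma \cite{EM,BO}. The error on the $n$-th fibre is therefore $\sqrt n$ times a superposition of Hecke eigenvalues, which gives the pointwise bound. The Rankin--Selberg method gives the mean square. A single Eisenstein series would cost a logarithm here, but the integration over the continuous spectrum turns this loss into a Hilbert transform, which is bounded.

\subsection{Sharpness}
The mean square is a positive definite form in the spectral coefficients. This leads to Theorem \ref{sharp2}. For Theorem \ref{sharp1} we use non-vanishing theorems for central $L$-values to construct a form $F$ whose error term contains a prescribed cusp form.

\section{Preliminaries}\label{prelim}

Let $G=PB^\times$, where $B$ is a quaternion algebra over $\Q$ with reduced norm $\nr$. The quotient $[G]=G(\Q)\backslash G(\A)$ has Tamagawa measure $2$. Let $L_0^2\subset L^2([G])$ be the orthogonal complement of the characters $\eta\circ\nr$, where $\eta^2=1$. It is the sum, with multiplicity one, of representations $\pi$ that we identify with cuspidal representations of $\PGL_2$, together with the continuous spectrum if $G=\PGL_2$ \cite{JL,GJ}. Let $\cV\subset L_0^2$ be the closed subspace obtained by omitting the $\pi$ of root number $-1$.

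Fix a compact open subgroup $K=\prod K_p$, and a finite set of primes $S$ outside which $K_p\simeq\PGL_2(\Z_p)$. For smooth $K$-invariant $f$ we have the Sobolev inequality $|f(1)|\ll\cS(f)$. We write $e_{K'}$ for the operator of averaging over a compact group $K'$. The following is the standard decay of matrix coefficients; see \cite[Lemma 9.1]{Ve}.

\begin{lemma}\label{decay}
Suppose that $G(\Q_p)=\PGL_2(\Q_p)$, and let $K'$ be a compact open subgroup. If $g\in\PGL_2(\Z_p)\mat{p^k}001\PGL_2(\Z_p)$ with $k\geq0$, then $e_{K'}ge_{K'}$ has norm $O_{K',\ve}(p^{k(-1/2+\theta+\ve)})$ on $\cV$.
\end{lemma}

Let $P\subset\PGL_2$ be the upper triangular subgroup. For an idele class character $\eta$ of finite order, let $\mathrm{Ind}(\eta,z)$ be the space of smooth functions with $f(\mat y*01g)=\eta(y)|y|^zf(g)$. Its norms are taken on the standard maximal compact subgroup. Put $\Eis(f)(g)=\sum_{\gamma\in P(\Q)\backslash \PGL_2(\Q)}f(\gamma g)$.

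\begin{lemma}\label{eis}
Along holomorphic families of $K$-invariant $f\in\mathrm{Ind}(\eta,z)$, the function $L^S(2z,\eta^2)\Eis(f)$ is holomorphic in $\Re z\ge1/2$, except for a possible simple pole at $z=1$ when $\eta^2=1$. The residue is a multiple of $\eta\circ\det$. Away from this pole, for $1/2\le\Re z\le2$ and $g$ in a compact set,
\[
L^S(2z,\eta^2)\Eis(f)(g)\ll(1+|z|)^{O(1)}\cS(f).
\]
\end{lemma}

\begin{proof}
This is classical; see \cite{GJ}. We recall the reason for the bound. The left side is a finite sum of series $\sum h(\mathbf m)$, where $\mathbf m\neq\mathbf 0$ runs over a residue class in $\Z^2$ to a fixed modulus, and $h$ is smooth and homogeneous of degree $-2z$. Cut $h$ off smoothly near the origin and apply Poisson summation. The zero frequency has its only pole at $z=1$. Integration by parts shows that the other frequencies contribute a holomorphic function satisfying the bound.
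\end{proof}

We shall also use the bound $1/L^S(2z,\eta^2)\ll\log(2+|z|)$, valid for $\Re z\ge1/2$.

Let $\Pi$ be the set of $\pi\subset L_0^2$ with non-zero $K$-fixed vectors. Let $\Xi$ be the set of characters $\xi=\eta|\cdot|^{it}$ for which $\mathrm{Ind}(\eta,\frac12+it)$ has such vectors. It is a finite union of lines, stable under $\xi\mapsto\bar\xi$, with measure $d\xi=dt$. We take $\Xi$ empty if $G\ne\PGL_2$. For $\varpi\in\Pi\cup\Xi$, let $\langle\varpi\rangle$ be $2$ plus the absolute value of the Casimir eigenvalue. For $(n,S)=1$, let $\lambda_\varpi(n)\in\R$ be the normalised Hecke eigenvalue. Thus the Hecke operator $\mathsf T_p$ of degree $p+1$ acts by $\sqrt p\,\lambda_\varpi(p)$.

A \emph{spectral weight} is a function $c$ on $\Pi\cup\Xi$ with $c(\bar\xi)=c(\xi)$ and
\[
\|c\|:=\sum_{\pi}|c(\pi)|\langle\pi\rangle^{C_0}+\Big(\int_\Xi|c(\xi)L^S(1,\xi^2)|^2\langle\xi\rangle^{2C_0}\,d\xi\Big)^{1/2}<\infty ,
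\]
where $C_0$ is a large constant. We write $\int\cdots d\varpi$ for the sum over $\Pi$ plus the integral over $\Xi$.

\begin{lemma}\label{expansion}
To each smooth $K$-invariant vector $f\in L_0^2$ one can attach, linearly, a spectral weight $c$ with $\|c\|\ll\cS(f)$ such that
\[
(hf)(1)=\int c(\varpi)\widehat h(\varpi)\,d\varpi
\]
for every polynomial $h$ in the operators $\mathsf T_p$, $p\notin S$. Here $\widehat h(\varpi)$ is the eigenvalue of $h$, and $c(\pi)=f_\pi(1)$, where $f_\pi$ is the projection of $f$ to $\pi$.
\end{lemma}

\begin{proof}
The Sobolev inequality and powers of the Casimir operator give $|f_\pi(1)|\ll_j\langle\pi\rangle^{-j}\cS(f)$ for any fixed $j$. By Weyl's law there are $x^{O(1)}$ elements of $\Pi$ with $\langle\pi\rangle\le x$. The continuous part of $f$ is $\int_\Xi\Eis(f_\xi)\,d\xi$, and Plancherel's formula gives $\int\langle\xi\rangle^j\cS(f_\xi)^2d\xi\ll_j\cS(f)^2$. Take $c(\xi)$ to be the average of $\Eis(f_\xi)(1)$ and $\Eis(f_{\bar\xi})(1)$, and apply Lemma \ref{eis}.
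\end{proof}

If $\varpi$ or $\varpi'$ is cuspidal, the Rankin--Selberg function $L^S(s,\varpi\times\varpi')$ is holomorphic in $\Re s\ge4/5$, except for a simple pole at $s=1$, of positive residue, when $\varpi=\varpi'$. Otherwise
\begin{equation}\label{fourL}
L^S(s,\xi\times\xi')=L^S(s,\xi\xi')L^S(s,\xi\bar\xi')L^S(s,\bar\xi\xi')L^S(s,\bar\xi\bar\xi').
\end{equation}
By convexity, all these functions are bounded away from their poles by a fixed power of $(2+|s|)\langle\varpi\rangle\langle\varpi'\rangle$ \cite[Chapter 5]{IK}. Lastly, we quote two results on central values.

\begin{lemma}[{Waldspurger \cite[Th\'eor\`eme 2]{Wa}; Hecke theory \cite{JL} for split $T$}]\label{period}
Let $T\subset G$ be the torus of a quadratic \'etale subalgebra of $B$, with character $\chi$. If the period $\varphi\mapsto\int_{[T]}\varphi$ is non-zero on $\pi$, then $L(\frac12,\pi)L(\frac12,\pi\otimes\chi)\ne0$, and so $\pi$ has root number $+1$. Conversely, the non-vanishing of this product implies that of the period, provided that $G=\PGL_2$ and $\chi_\nu=1$ wherever $\pi_\nu$ is square-integrable.
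\end{lemma}

\begin{lemma}[{Friedberg--Hoffstein \cite[Theorem B]{FH}}]\label{twists}
Let $\pi$ be cuspidal on $\PGL_2$, and let $\eta$ be a character with $\eta^2=1$ such that $\pi\otimes\eta$ has root number $+1$. Then infinitely many quadratic characters $\eta'$ agree with $\eta$ at a prescribed finite set of places and satisfy $L(\frac12,\pi\otimes\eta')\ne0$.
\end{lemma}

\section{Initial reduction: passing to a homogeneous space}\label{reduction}

Define the error on a fibre by
\[
E(n,\phi)=\sum_{\y\in Y(\Q)}\Phi_{n,\phi}(\y)-\cM(n,\phi).
\]
Then
\begin{equation}\label{RA}
\cR_A(X)=\sum_nA(n)E(n,\phi_{n/X}).
\end{equation}
Except in Section \ref{degenerate}, we assume from now on that $\det N\ne0$. We let $S$ be the set of primes dividing $2\Delta\det N$.

Put $q(v)=v^TNv$ and $\kappa=\Delta/\det N$. In the coordinate $v=\y+N^{-1}\mathbf r$, the surface $Y$ is $q(v)=-\kappa$. The form $q$ is similar to the reduced norm on the trace zero elements of a quaternion algebra $B$. Hence $G=\mathrm{SO}(q)=PB^\times$, acting by conjugation, and the spinor norm is $\nr$ modulo squares. Fix $v_0\in Y(\Q)$, corresponding to $\y_0$. The plane $v_0^\perp$ has determinant $-\Delta$ modulo squares, so the stabiliser $T$ of $v_0$ is a torus with character $\chi$. By Witt's theorem, $G$ acts transitively on $Y$ over $\Q$ and over each $\Q_\nu$.

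Call a prime $p$ \emph{good} if $G(\Q_p)=\PGL_2(\Q_p)$ and there is an equivariant identification of $Y(\Q_p)$ with the set of matrices having a given characteristic polynomial in $\Z_p[t]$, separable modulo $p$, under which each $\Phi_{p,k}$ becomes the indicator function of $p^{-k}M_2(\Z_p)$. The polynomial then has $1+\chi(p)$ roots modulo $p$. Every $p\notin S$ is good, because $(\Z_p^3,q)$ is then a unit multiple of the determinant form on the trace zero matrices over $\Z_p$, and $\kappa$ is a unit.

Let $p$ be good. If $k\ge0$ is minimal with $p^kv$ integral, then $p^kv$ is not scalar modulo $p$. It is therefore conjugate over $\Z_p$ to its companion matrix. Hence
\begin{equation}\label{span}
\text{the $\Phi_{p,k}$ span the $\PGL_2(\Z_p)$-invariant functions in $C_c^\infty(Y(\Q_p))$,}
\end{equation}
and the support of $\Phi_{p,0}$ is a single orbit. In particular $Y(\A)=G(\A)/T(\A)$. For $p\notin S$ we take $K_p=\PGL_2(\Z_p)$. For $p\in S$ we take $K_p$ to be a compact open subgroup that preserves $\Z_p^3$ and $N^{-1}\mathbf r+\Z_p^3$. Then $K$ fixes every $\Phi_{n,\phi}$.

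The group $G(\A)$ acts on test functions $\Phi\in C_c^\infty(Y(\A))$ by $(g\Phi)(v)=\Phi(g^{-1}v)$. The map
\[
\Phi\longmapsto\Sigma\Phi,\qquad \Sigma\Phi(g)=\sum_{v\in Y(\Q)}\Phi(g^{-1}v),
\]
is equivariant. Unfolding gives
\begin{equation}\label{unfold}
\int_{[G]}\Sigma\Phi(g)\varphi(g)\,dg=\int_{G(\A)/T(\A)}\Phi(gv_0)\int_{[T]}\varphi(tg^{-1})\,dt\,d\tau
\end{equation}
whenever the integrals converge absolutely. Here $dt$ is the Tamagawa measure. If $\chi\ne1$, then $[T]$ is compact of volume $2$. If $\chi=1$, then $[T]=\Q^\times\backslash\A^\times$, and the norm maps $dt$ to $dy/y$ on $(0,\infty)$. See \cite{We}.

\section{Extracting the main term}

\begin{proposition}\label{remainder}
There is a $G(\A)$-equivariant linear map $\cE$ from $C_c^\infty(Y(\A))$ to the smooth vectors of $\cV$ such that
\[
E(n,\phi)=(\cE\Phi_{n,\phi})(1).
\]
For a fixed finite part $\Phi_f$ we have $\cS(\cE(\phi\otimes\Phi_f))\ll\|\phi\|$.
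\end{proposition}

A continuous equivariant map commutes with differentiation. So it suffices to prove the last bound for the $L^2$-norm.

\subsection{Non-square determinant}
Since $[T]$ is compact, $\Sigma\Phi$ has compact support. Let $\cE\Phi$ be its projection to $L_0^2$. Equivariance and the bound are clear, and $\cE\Phi\in\cV$ by \eqref{unfold} and Lemma \ref{period}. The character $\eta\circ\nr$ is trivial on $T(\A)$ exactly when $\eta\in\{1,\chi\}$. Since $[G]$ and $[T]$ both have volume $2$, formula \eqref{unfold} gives
\[
\Sigma\Phi(1)-\cE\Phi(1)=\int\Phi(gv_0)\big(1+\chi(\nr g)\big)\,d\tau .
\]

It remains to show that $\chi(\nr g)=\beta(gv_0)$. Put $L_0(v)=(1,\y_0)^TM(1,\y)$, so that $q(v-v_0)=-2L_0(v)$. Fix a rational anisotropic vector $z\perp v_0$. If $L_0(v)\ne0$, the reflection in $z$ followed by the reflection in $v-v_0$ sends $v_0$ to $v$. Its spinor norm is $-2q(z)L_0(v)$. Since $\chi_\nu\circ\nr$ is trivial on $T(\Q_\nu)$, we get
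\begin{equation}\label{spinor}
\beta_\nu(gv_0)=(-2q(z),\Delta)_\nu\,(\nr g,\Delta)_\nu\qquad(g\in G(\Q_\nu)).
\end{equation}
This formula extends $\beta_\nu$ to a locally constant function across the null set $L_0=0$. Hilbert reciprocity completes the proof in this case.

\subsection{Square determinant}
We may now take $G=\PGL_2$, with $Y$ the conjugacy class of $v_0=\mat100{-1}$ and $T$ the diagonal torus. The lines on $Y$ with direction $u_0=\mat0100$ are $\pm v_0+\Q u_0$. Every rational line is $\gamma^{-1}(\pm v_0+\Q u_0)$ for a unique sign and a unique $\gamma\in P(\Q)\backslash G(\Q)$. Write $H(u)=\prod_\nu\|u\|_\nu$, and put
\[
f_s(g)=H(g^{-1}u_0)^{-s}\sum_\pm\int_\A\Phi\big(g^{-1}(\pm v_0+tu_0)\big)\,dt .
\]
A change of variable in $t$ shows that $f_s\in\mathrm{Ind}(1,1+s)$. Let $Z(s,\Phi;g)=\Eis(f_s)(g)$. Then $Z(s,\Phi;1)=Z(s,\Phi)$, and Lemma \ref{eis} gives the continuation asserted in the introduction.

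For $p\notin S$ and $v\in Y(\Z_p)$, the lattice $v^\perp\cap\Z_p^3$ is a unimodular hyperbolic plane, so $\cH_p(v)=1$. Hence $\Phi\cH^{s/2}$ is a holomorphic family of test functions. If $\ell,\ell'$ are the two lines through $v\in Y(\Q)$, the product formula gives
\begin{equation}\label{hyperbola}
\cH(g^{-1}v)=H(g^{-1}u_\ell)\,H(g^{-1}u_{\ell'}).
\end{equation}
Choose a smooth function $\Omega$ on $(0,\infty)$ with $\Omega(x)+\Omega(1/x)=1$, and $\Omega(x)=0$ for $x\ge2$. Writing $v_\pm=g^{-1}(\pm v_0+tu_0)$, put
\[
\psi(g,t)=\sum_\pm\Phi(v_\pm)\,\Omega\bigg(\frac{H(g^{-1}u_0)}{\cH(v_\pm)^{1/2}}\bigg),\qquad
\Psi(g)=\sum_{t\in\Q}\psi(g,t),\qquad \Psi_0(g)=\int_\A\psi(g,t)\,dt .
\]
Both $\Psi$ and $\Psi_0$ are left $P(\Q)$-invariant, and $\Psi_0$ is the constant term of $\Psi$. By \eqref{hyperbola},
\begin{equation}\label{split}
\Sigma\Phi(g)=\sum_\gamma(\Psi-\Psi_0)(\gamma g)+\sum_\gamma\Psi_0(\gamma g),
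\end{equation}
where $\gamma$ runs over $P(\Q)\backslash G(\Q)$.

\emph{The first sum.} Modulo $P(\Q)$ we may write $g=\mat yx01k$, with $x\in\A$, with $y>0$ real, and with $k$ in the maximal compact subgroup. Then
\[
H(g^{-1}u_0)\asymp 1/y,\qquad v_\pm=k^{-1}\big(\pm v_0+y^{-1}(t\pm2x)u_0\big).
\]
Since $\cH\asymp1$ on the support of $\Phi$, both $\Psi$ and $\Psi_0$ vanish unless $y\gg1$. The sum defining $\Psi$ splits into $O(1)$ sums over arithmetic progressions with a fixed difference, each of a function of total variation $O(\|\phi\|)$. Replacing these sums by integrals gives $\Psi_0$. Hence $\Psi-\Psi_0\ll\|\phi\|$.

A plane lattice of covolume one has $O(1)$ primitive vectors of bounded length. So only $O(1)$ cosets $\gamma$ contribute, and the first sum is $O(\|\phi\|)$ on $[G]$. The region $y\gg1$ has finite volume in $P(\Q)\backslash G(\A)$, and $\Psi-\Psi_0$ has constant term zero. Unfolding therefore shows that the first sum lies in $L_0^2$.

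\emph{The second sum.} By Mellin inversion it equals
\begin{equation}\label{mellin}
\frac1{2\pi i}\int_{(1)}\widetilde\Omega(s)\,Z(s,\Phi\cH^{s/2};g)\,ds .
\end{equation}
The function $\widetilde\Omega$ is odd and decays rapidly in vertical strips. Its only pole is at $0$, where $\widetilde\Omega(s)=1/s+O(s)$. By Lemma \ref{eis} we may move the contour to $\Re s=-1/2$. The new integral is a packet of unitary Eisenstein series. It lies in the continuous spectrum, and has norm $O(\|\phi\|)$ by Plancherel's formula. The residue at $s=0$ is
\begin{equation}\label{Mg}
\cM\Phi(g):=\CT_{s=0}Z(s,\Phi\cH^{s/2};g)=\CT_{s=0}Z(s,\Phi;g)+\tfrac12\Res_{s=0}Z(s,\Phi\log\cH;g).
\end{equation}
Thus $\cE\Phi:=\Sigma\Phi-\cM\Phi$ lies in $L_0^2$ and has norm $O(\|\phi\|)$. Cusp forms are orthogonal to $\cM\Phi$, so \eqref{unfold} and Lemma \ref{period} show that $\cE\Phi\in\cV$.

\emph{Equivariance.} Let $h\in G(\A)$. The function $\cM(h\Phi)-h\cM\Phi$ is the constant Laurent coefficient of the Eisenstein series of a holomorphic family that vanishes at $s=0$. It is therefore the residue of another Eisenstein series, and so is constant. It also equals $h\cE\Phi-\cE(h\Phi)\in L_0^2$. Hence it is zero.

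\emph{The residue.} Repeat the construction of $\Psi$ and $\Psi_0$ with $\Omega\in C_c^\infty(0,\infty)$ and $\widetilde\Omega(0)=1$. The two functions have the same integral over $P(\Q)\backslash G(\A)$. The group $P(\Q)$ acts transitively on each of the lines $\pm v_0+\Q u_0$, with stabiliser $T(\Q)$. So the integral of $\Psi$ unfolds to $2\int\Phi\,d\tau$. The integral of $\Psi_0$ is the integral of \eqref{mellin} over $[G]$. Moving the contour shows that this is $2\Res_{s=0}Z(s,\Phi)$. Therefore
\begin{equation}\label{residue}
\Res_{s=0}Z(s,\Phi;g)=\int\Phi\,d\tau .
\end{equation}
By \eqref{Mg} and \eqref{residue} we have $(\cM\Phi_{n,\phi})(1)=\cM(n,\phi)$. This proves Proposition \ref{remainder}.\qed

\section{Estimating a single fibre}

\subsection{The good primes}
The following is a local form of Shimura's relation \cite{Sh}.

\begin{lemma}\label{good}
If $p$ is good, then $\Phi_{p,k}=h_{p^k}\Phi_{p,0}$, where
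\[
\sum_{k\ge0}h_{p^k}x^k=\frac{1-\chi(p)x}{1-\mathsf T_px+px^2}.
\]
\end{lemma}

\begin{proof}
Fix a matrix $v\in Y(\Q_p)$. The classes of $v$-stable lattices form a non-empty subtree $\mathcal T$ of the Bruhat--Tits tree. Each vertex of $\mathcal T$ has $1+\chi(p)$ neighbours in $\mathcal T$, one for each eigenline of $v$ modulo $p$.

A vertex at distance $j\ge1$ from $\mathcal T$ can be written as $\langle e_1,p^je_2\rangle$, where $\langle e_1,e_2\rangle$ is stable and $\langle e_1,pe_2\rangle$ is not. The coefficient of $e_2$ in $ve_1$ is then a unit. So the matrix of $v$ in the basis $e_1,p^je_2$ has denominator exactly $p^j$. Hence $\Phi_{p,k}(g^{-1}v)=1$ if and only if the vertex $g\Z_p^2$ is within distance $k$ of $\mathcal T$.

A vertex outside $\mathcal T$ has one neighbour closer to $\mathcal T$ and $p$ neighbours further away. Summing over neighbours, we find
\[
\mathsf T_p\Phi_{p,0}=\Phi_{p,1}+\chi(p)\Phi_{p,0},\qquad \mathsf T_p\Phi_{p,k}=\Phi_{p,k+1}+p\,\Phi_{p,k-1}\quad(k\ge1).
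\]
These relations are equivalent to the lemma.
\end{proof}

Put $h_n=\prod_{p^k\|n}h_{p^k}$ for $n$ composed of good primes. Its eigenvalue on $\varpi$ is $\sqrt n\,\lambda_\varpi^*(n)$, where
\begin{equation}\label{lambdastar}
\lambda^*_\varpi(n)=\sum_{d\mid n}\frac{\mu(d)\chi(d)}{\sqrt d}\,\lambda_\varpi(n/d).
\end{equation}

\subsection{The bad primes}\label{charts}
Let $p\in S$. If $B$ is ramified at $p$, then $G(\Q_p)$ and $Y(\Q_p)$ are compact. Otherwise $Y(\Q_p)$ is the set of matrices $v=\mat bac{-b}$ with $b^2+ac=\delta$, for some $\delta\ne0$. On the open set $a\ne0$ we use the coordinates $(a,x)$ given by
\[
v=\begin{pmatrix}-ax&a\\ \delta/a-ax^2&ax\end{pmatrix}=g_{a,x}v_1,\qquad
g_{a,x}=\begin{pmatrix}1&0\\x&1\end{pmatrix}\begin{pmatrix}a&0\\0&1\end{pmatrix},\quad
v_1=\begin{pmatrix}0&1\\ \delta&0\end{pmatrix}.
\]
As always, the action is by conjugation. In these coordinates $\tau_p$ is a constant multiple of $da\,dx$.

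The linear forms $a$, $c$ and $a-2b-c$ are upper right entries of $\PGL_2(\Z_p)$-conjugates of $v$, and they have no common zero in $\mathbb P^2(\Q_p)$. Partitioning $\mathbb P^2(\Q_p)$ into small compact open sets, we obtain a finite decomposition
\[
Y(\Q_p)=\bigsqcup_ik_iY_i,\qquad Y_i=\{v:a\ne0,\ (b/a,c/a)\in U_i\},
\]
with $k_i\in\PGL_2(\Z_p)$ and $U_i\subset\Q_p^2$ compact and open, such that $\|k_iv\|_p/|a|_p$ is constant on $Y_i$. On $Y_i$ we have $|x|_p\ll1$ and $|a|_p\gg1$. For large $|a|_p$, the condition $v\in Y_i$ depends on $x$ alone. In particular,
\begin{equation}\label{volume}
\tau_p(\{\|v\|_p\le p^k\})\ll p^k .
\end{equation}

\begin{lemma}\label{bad}
Let $p\in S$. There exist $\psi_p\in C_c^\infty(Y(\Q_p))$ and elements $h_{p^k}$ of the Hecke algebra of $G(\Q_p)$ such that $\Phi_{p,k}=h_{p^k}\psi_p$ for all $k\ge0$, and $h_{p^k}$ has norm $O(p^{k(1/2+\theta+\ve)})$ on $\cV$.
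\end{lemma}

\begin{proof}
If $G(\Q_p)$ is compact, let $\psi_p$ be the indicator function of an orbit of an open normal subgroup contained in $K_p$. Each $\Phi_{p,k}$ is then a sum of $O(1)$ translates of $\psi_p$.

Otherwise every point is $gv_1$, with $g=k_ig_{a,x}$, $|x|_p\ll1$ and $|a|_p\asymp\|gv_1\|_p\gg1$. Conjugation by $\mat a001$ divides the lower left entry of a lower triangular matrix by $a$. Hence there is a compact open subgroup $P_1$ of the lower triangular group such that $gP_1g^{-1}\subset K_p$ for all these $g$. The set $P_1v_1$ is compact and open. Let $\psi_p$ be its indicator function, normalised to have integral $1$, and let $K'\subset K_p$ be an open subgroup fixing $\psi_p$.

For each $K_p$-orbit $O$ choose $g_O$ as above with $g_Ov_1\in O$. The function $e_{K_p}g_O\psi_p$ is $K_p$-invariant, has integral $1$, and is supported on $K_pg_OP_1v_1=O$. So it equals $\mathbf 1_O/\tau_p(O)$. We may therefore take
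\[
h_{p^k}=\sum_{O\subset\operatorname{supp}\Phi_{p,k}}\tau_p(O)\,e_{K_p}g_Oe_{K'} .
\]
By Lemma \ref{decay} its norm is $\ll\int\Phi_{p,k}(v)\|v\|_p^{-1/2+\theta+\ve}\,d\tau_p$, and \eqref{volume} completes the proof.
\end{proof}

\subsection{The pointwise bound}
By Lemmas \ref{good} and \ref{bad}, $\Phi_{n,\phi}$ is the image of the single function
\[
\phi\otimes\bigotimes_{p\in S}\psi_p\otimes\bigotimes_{p\notin S}\Phi_{p,0}
\]
under a Hecke operator. This operator commutes with $G(\R)$. By \eqref{lambdastar} and Lemma \ref{bad}, its norm on $\cV$ is $O(n^{1/2+\theta+\ve})$. Proposition \ref{remainder} and the Sobolev inequality now give
\begin{equation}\label{pointwise}
|E(n,\phi)|\ll\cS(\cE\Phi_{n,\phi})\ll n^{1/2+\theta+\ve}\|\phi\| .
\end{equation}
If $N$ is definite, every $\pi\subset L_0^2$ corresponds to a holomorphic form, and is tempered by Deligne's theorem \cite{De}. The argument then applies with $0$ in place of $\theta$. In view of \eqref{RA}, this proves the bounds in terms of $\|A\|_1$ in Theorem \ref{main} when $\det N\neq0$.

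\section{Analysis of the mean square}

For a spectral weight $c$ and $(n,S)=1$, put $e_c(n)=\int c(\varpi)\lambda^*_\varpi(n)\,d\varpi$. In the next proposition, $S$ may be any set as in Section \ref{prelim}.

\begin{proposition}\label{ms}
There is a positive definite Hermitian form $\mathcal Q$ on spectral weights with the following property. For $W\in C_c^\infty(0,\infty)$, the quantity
\[
V_x(c,c';W)=\frac1x\sum_{(n,S)=1}e_c(n)\overline{e_{c'}(n)}\,W\Big(\frac nx\Big)
\]
is $O_W(\|c\|\|c'\|)$ for all $x>0$, and tends to $\mathcal Q(c,c')\widetilde W(1)$ as $x\to\infty$.
\end{proposition}

\begin{proof}
The sum is empty unless $x\gg1$. For fixed $x$ it is continuous in $c$ and $c'$. By density, it suffices to prove both assertions when the restrictions of $c$ and $c'$ to $\Xi$ are smooth, with compact support in $t\ne0$.

Write
\[
D(s)=\sum_{(n,S)=1}\frac{\lambda^*_\varpi(n)\lambda^*_{\varpi'}(n)}{n^s}=L^S(s,\varpi\times\varpi')\,U(s;\varpi,\varpi').
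\]
We have $\lambda_\varpi^*(p)=\lambda_\varpi(p)+O(p^{-1/2})$ and $\lambda_\varpi^*(p^k)\ll(k+1)p^{7k/64}$. Hence the Euler factors of $U$ are
\[
1+O\big(p^{-25/64-\Re s}+p^{7/16-2\Re s}\big).
\]
So $U$ is holomorphic and uniformly bounded in $\Re s\ge4/5$. Also $U(1;\varpi,\varpi)>0$, since every Euler factor is positive. If $\varpi'=\eta'|\cdot|^{it'}$, the bound for $U$ persists for complex $t'$ with $|\Im t'|\le7/64$. By Cauchy's formula, the derivatives of $U$ in $s$ and $t'$ are uniformly bounded for $\Re s=1$ and real $t'$.

Mellin inversion gives
\[
V_x=\iint c(\varpi)\overline{c'(\varpi')}\ \frac1{2\pi i}\int_{(2)}D(s)\widetilde W(s)x^{s-1}\,ds\ d\varpi\,d\varpi' .
\]
Move the contour to $\Re s=4/5$. By convexity, the new integral contributes $O(x^{-1/5}\|c\|\|c'\|)$, provided that $C_0$ is large enough. If $\varpi$ or $\varpi'$ is cuspidal, there is a pole only when $\varpi=\varpi'$. These poles contribute
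\begin{equation}\label{cusppart}
\widetilde W(1)\sum_\pi\rho_\pi\,c(\pi)\overline{c'(\pi)},\qquad 0<\rho_\pi\ll\langle\pi\rangle^{O(1)} .
\end{equation}

It remains to treat the poles of \eqref{fourL}. Restrict the integration to $|t\pm t'|>\delta$, where they are simple, and let $\delta\to0$ at the end. The substitutions $\xi\mapsto\bar\xi$ and $\xi'\mapsto\bar\xi'$ preserve this region and the integrand, and they permute the four factors transitively. So the four factors contribute equally.

The factor $L^S(s,\bar\xi\xi')$ has a pole only if $\xi=\eta|\cdot|^{it}$ and $\xi'=\eta|\cdot|^{it'}$ lie on the same line. The pole is at $s=1+iu$, where $u=t-t'$. Put
\[
\rho=\Res_{s=1}\zeta^S(s),\qquad b(t)=c(\xi)L^S(1,\xi^2),\qquad b'(t')=c'(\xi')L^S(1,\xi'^2).
\]
The $L^1$- and $L^2$-norms of $b$ are $O(\|c\|)$, and similarly for $b'$. The residue, multiplied by $c(\xi)\overline{c'(\xi')}$, equals $b(t)\overline{b'(t')}x^{iu}$ times
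\[
\rho\,\widetilde W(1+iu)\,\zeta^S(1+2iu)\,U(1+iu;\xi,\xi')=\frac{\rho^2\widetilde W(1)U(1;\xi,\xi)}{2iu}+k(t,t').
\]
Here $k$ is uniformly bounded and independent of $x$. Its contribution is $O(\|c\|\|c'\|)$, and tends to zero by the Riemann--Lebesgue lemma.

By the assumption on the supports, the other term is bounded near $t+t'=0$. As $\delta\to0$, it therefore produces the operator
\[
f\longmapsto\mathrm{p.v.}\int_\R\frac{x^{i(t-t')}}{\pi i(t-t')}f(t')\,dt',
\]
applied to $\overline{b'}$. On the Fourier side this is multiplication by $y\mapsto\operatorname{sgn}(\log x-y)$. So it is unitary on $L^2(\R)$, and tends strongly to the identity as $x\to\infty$. Hence the total contribution of the poles of \eqref{fourL} is $O(\|c\|\|c'\|)$, and it tends to
\begin{equation}\label{eispart}
2\pi\rho^2\,\widetilde W(1)\int_\Xi c(\xi)\overline{c'(\xi)}\,|L^S(1,\xi^2)|^2\,U(1;\xi,\xi)\,d\xi .
\end{equation}
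The sum of \eqref{cusppart} and \eqref{eispart} is $\widetilde W(1)$ times a continuous positive definite form.
\end{proof}

Write $n=n_0n_1$, where $n_0\mid S^\infty$ and $(n_1,S)=1$. Let $c_{n_0,\phi}$ be the spectral weight of $\cE\Phi_{n_0,\phi}$. Proposition \ref{remainder}, Lemmas \ref{expansion} and \ref{good}, and \eqref{pointwise} give
\begin{equation}\label{Eexp}
E(n_0n_1,\phi)=\sqrt{n_1}\;e_{c_{n_0,\phi}}(n_1),\qquad\|c_{n_0,\phi}\|\ll n_0^{2/3}\|\phi\| .
\end{equation}
With $W_1(a)=aW(a)$, it follows that
\begin{equation}\label{sesq}
\frac1{X^2}\sum_nE(n,\phi)\overline{E(n,\phi')}\,W\Big(\frac nX\Big)=\sum_{n_0\mid S^\infty}\frac{V_{X/n_0}(c_{n_0,\phi},c_{n_0,\phi'};W_1)}{n_0^2}.
\end{equation}
The series $\sum_{n_0\mid S^\infty}n_0^{-2/3}$ converges. So \eqref{sesq} is $O_W(\|\phi\|\|\phi'\|)$, and it tends to $\mathcal B(\phi,\phi')\int aW(a)\,da$, where
\[
\mathcal B(\phi,\phi')=\sum_{n_0\mid S^\infty}n_0^{-2}\mathcal Q(c_{n_0,\phi},c_{n_0,\phi'}).
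\]

It remains to separate the variables in $\phi_a$. Choose $W_0\in C_c^\infty(0,\infty)$ equal to $1$ on $J$. A Fourier expansion in $a$ with a large period $a_0$ gives
\[
\phi_a=W_0(a)\sum_{j\in\Z}e^{2\pi ija/a_0}\phi^{(j)},\qquad\sum_j\|\phi^{(j)}\|<\infty .
\]
We apply \eqref{sesq} to each pair $\phi^{(j)},\phi^{(j')}$. By Cauchy--Schwarz and the case $W=|W_0|^2$, the pair contributes $O(\|\phi^{(j)}\|\|\phi^{(j')}\|)$, uniformly in $j$, $j'$ and $X$. By dominated convergence,
\begin{equation}\label{variance}
\sum_n|E(n,\phi_{n/X})|^2\ll X^2,\qquad
\lim_{X\to\infty}\frac1{X^2}\sum_n|E(n,\phi_{n/X})|^2=\int_0^\infty a\,\mathcal B(\phi_a,\phi_a)\,da .
\end{equation}
With \eqref{RA}, this proves that $\cR_A(X)\ll X\|A\|_2$. Theorem \ref{main} is now proved for $\det N\ne0$.

\section{The case \texorpdfstring{$\det N=0$}{det N=0}}\label{degenerate}

Since $\|A\|_1\ll X^{1/2}\|A\|_2$, it suffices to show that $E(n,\phi)\ll\|\phi\|$. As observed in \cite{GSS}, a substitution in $\mathrm{GL}_3(\Z)$ gives
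\[
F(1,\y)=m_0+l(\z)+Q(\z)+\gamma y_3,\qquad \z=(y_1,y_2),
\]
where $l$ is a linear form, $Q$ is a binary quadratic form and $\gamma\geq 1$. We have $4\Delta=-\gamma^2\det Q$. So $Q$ is non-singular, and it is isotropic exactly when $\Delta$ is a square.

The coordinate $\z$ identifies $Y$ with the affine plane. By the product formula, it identifies $\tau$ with the standard measure on $\A^2$. For $\Phi=\Phi_{n,\phi}$, Poisson summation gives
\[
\sum_{\z\in\Q^2}\Phi(\z)=\sum_{\cc\in\Q^2}\widehat\Phi(\cc/\gamma)=\frac1{\gamma^2}\sum_{\cc\in\Z^2}\widehat\phi(\cc/\gamma)\,\mathcal G_n(\cc),
\]
where $\mathcal G_n(\cc)$ is the sum of $e^{2\pi i\,\cc\cdot\bb/(\gamma n)}$ over the solutions $\bb\bmod\gamma n$ of
\begin{equation}\label{congruence}
m_0n^2+n\,l(\bb)+Q(\bb)\equiv0\pmod{\gamma n}.
\end{equation}

Put $Q^*(\cc)=Q(c_2,-c_1)$. The frequency $\cc=\mathbf 0$ contributes $I(n,\phi)$. If $\Delta$ is not a square, it is the only zero of $Q^*$. If $\Delta$ is a square, the zeros of $Q^*$ form the two lines $u^\perp$, where $u$ runs over the isotropic directions of $Q$. The lines on $Y$ are the graphs over the lines in these two directions. By Poisson summation in one variable, the sum of $\widehat\Phi$ over $u^\perp$ is the sum of the integrals of $\Phi$ over the lines parallel to $u$. Adding the two directions counts $\cc=\mathbf0$ twice. In both cases, therefore, the frequencies with $Q^*(\cc)=0$ contribute exactly $\cM(n,\phi)$. Since $\widehat\phi$ decays rapidly, the following lemma completes the proof of Theorem \ref{main}.

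\begin{lemma}
If $Q^*(\cc)\ne0$, then $\mathcal G_n(\cc)\ll|Q^*(\cc)|^8$, uniformly in $n$.
\end{lemma}

\begin{proof}
Let $p^e\|n$, $p^g\|\gamma$ and $p^j\|Q^*(\cc)$. The sum factors into sums of the same shape modulo $p^{e+g}$, with $\cc$ multiplied by a unit. We claim that the factor at $p$ vanishes if $e\ge3j+2$.

Consider first the solutions with $p^{j+1}\nmid\bb$. Every solution of \eqref{congruence} has $p^e\mid Q(\bb)$, so this set is stable under multiplication by $1+p^{g+1}\Z_p$. Averaging over this group leaves only the terms with $p^{e-1}\mid\cc\cdot\bb$. Now
\[
Q^*(\cc)b_1^2\equiv c_2^2Q(\bb),\qquad Q^*(\cc)b_2^2\equiv c_1^2Q(\bb)\pmod{\cc\cdot\bb}.
\]
Any remaining term would thus give $e-1\le3j$. So there are none.

The set of solutions with $p^{j+1}\mid\bb$ is stable under translation by $p^{e+g-j-1}\Z^2$, because $e\ge2j+2$. Its contribution vanishes, since $p^{j+1}\nmid\cc$. This proves the claim.

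It follows that each factor is at most $p^{2(3j+1+g)}$ in absolute value. If $p\nmid2\gamma\det Q\cdot Q^*(\cc)$, only $e\le1$ matters. For $e=1$, the solutions are either the origin alone, or two lines on neither of which $\cc\cdot\bb$ vanishes identically. The factor is then $\pm1$. Multiplying these bounds proves the lemma.
\end{proof}

\section{Further refinement of the main term}\label{refine}

We return to the case $\det N\ne0$.

\begin{lemma}\label{shape}
Let $n$ be coprime to $m$ and to $S$. Then $I(mn,\phi)=I(m,\phi)\sum_{abd=n}\mu(d)\chi(d)a$. If $\Delta$ is not a square, then $I^\chi(mn,\phi)=\chi(n)\,n\,I^\chi(m,\phi)$. If $\Delta$ is a square, then $I(mn,\phi)=nI(m,\phi)$ and
\[
\cM(mn,\phi)=n\,\cM(m,\phi)+n\Big(\log n-\sum_{d\mid n}\frac{\Lambda(d)}d\Big)I(m,\phi).
\]
\end{lemma}

\begin{proof}
We have $\Phi_{mn,\phi}=h_n\Phi_{m,\phi}$. The operator $\mathsf T_p$ multiplies $\int\Phi\,d\tau$ by $p+1$. By \eqref{spinor}, it multiplies $\int\Phi\beta\,d\tau$ by $\chi(p)(p+1)$. Lemma \ref{good} then gives the formulas for $I$ and $I^\chi$.

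If $\Delta$ is a square, the map $\Phi\mapsto\cM\Phi$ is equivariant. On the Eisenstein series in \eqref{Mg}, the operator $\mathsf T_p$ acts by $p^{1+s}+p^{-s}$. So $h_n$ acts by
\[
\sum_{abd=n}\mu(d)a^{1+s}b^{-s}=n+sn\Big(\log n-\sum_{d\mid n}\frac{\Lambda(d)}d\Big)+O(s^2).
\]
Take constant terms and use \eqref{residue}.
\end{proof}

\subsection{The twisted singular series}
\begin{proof}[Proof of Corollary \ref{cor}]
We first show that
\begin{equation}\label{conv}
\mathfrak S_F^\chi(n)=\sum_{c\mid n,\ c\mid S^\infty}b(c)\chi(n/c),\qquad b(c)\ll1/c .
\end{equation}
By Lemma \ref{shape}, it suffices to prove that $\sigma_p^\chi(p^k)-\chi(p)\sigma_p^\chi(p^{k-1})\ll p^{-k}$ for $p\in S$. This is clear if $Y(\Q_p)$ is compact.

Otherwise let $s_k$ be the integral of $\beta_p$ over the shell $\|v\|_p=p^k$. For large $k$, this shell is the support of $\Phi_{p,k}-\Phi_{p,k-1}$. In the coordinates of Section \ref{charts}, formula \eqref{spinor} shows that $\beta_p$ is a constant multiple of $(a,\Delta)_p$ on each piece $k_iY_i$. So for large $k$, the number $s_k$ is a fixed linear combination of integrals of $(a,\Delta)_p\,da$ over sets $|a|_p=p^{k+j_i}$, with fixed integers $j_i$. Hence $s_{k+1}=p\chi(p)s_k$; both sides vanish if $\chi$ is ramified at $p$. It follows that $p^k\big(\sigma_p^\chi(p^k)-\chi(p)\sigma_p^\chi(p^{k-1})\big)$ is eventually constant. This proves \eqref{conv}.

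The twisted part of the main term is therefore
\[
X\sum_{c\mid S^\infty}b(c)\sum_nA(cn)\chi(n)\sigma_\infty^\chi(cn/X).
\]
The function $\sigma_\infty^\chi$ is smooth and supported in $J$. By partial summation, the terms with $c\le R$ contribute $O(XE_A(X,R))$. The other terms contribute $O(XR^{-1+\ve}\|A\|_1)$ trivially. Now apply Theorem \ref{main}.
\end{proof}

\subsection{The logarithmic term}
\begin{proof}[Proof of \eqref{logshape}]
Let $m\mid S^\infty$. By \eqref{volume} we have $I(m,\phi)\ll m\|\phi\|$. In view of Lemma \ref{shape}, it suffices to show that $\cM(m,\phi)=I(m,\phi)\log m+O(m\|\phi\|)$.

Let $p\in S$. The isotropic vectors of $v_1^\perp$ have non-zero upper right entries. Applying $k_ig_{a,x}$ to them shows that $\cH_p(v)\asymp\|v\|_p^2$. By \eqref{volume},
\[
\int\Phi_{p,k}\,\big|\tfrac12\log\cH_p-\log p^k\big|\,d\tau_p\ll p^k .
\]
So the integral in \eqref{mainterm} is $I(m,\phi)\log m+O(m\|\phi\|)$.

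Next let $d_\ell$ be the order of $y_\ell$ in $\Q^3/(\Z^3+\Q u_\ell)$. The integral of $\Phi_{m,\phi}$ over $\ell$ is $m\int_\R\phi(y_\ell+tu_\ell)\,dt$ if $d_\ell\mid m$, and is zero otherwise. The lines form two orbits under $\PGL_2(\Z)$, which preserves a lattice, so all the $d_\ell$ divide a fixed integer $d$. Thus $Z(s,\Phi_{m,\phi})/m$ depends on $m$ only through $(m,d)$. By Lemma \ref{eis}, its constant term is $O(\|\phi\|)$.
\end{proof}

\section{Sharpness of the error terms}

\subsection{Proof of Theorem \ref{sharp2}}
By \eqref{RA}, the square of the supremum in the theorem is $\sum_n|E(n,\phi_{n/X})|^2$. So \eqref{variance} gives the asymptotic formula, with
\[
\mathfrak C(F,w)^2=\int_0^\infty a\,\mathcal B(\phi_a,\phi_a)\,da .
\]
The integrand is continuous and non-negative, and $\mathcal Q$ is positive definite. So if $\mathfrak C(F,w)=0$, then all the weights $c_{n_0,\phi_a}$ vanish. By \eqref{Eexp}, we then have $E(n,\phi_a)=0$ for all $n$ and $a$.

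For the last assertion, choose $m$ such that $Y(\Q)$ meets $m^{-1}\Z^3$. Then $\mathfrak S_F(m)>0$. Choose a prime $p\notin S$ not dividing $m$, with $\chi(p)=-1$ if $\Delta$ is not a square. Put $n_*=pm$. Lemma \ref{shape} gives
\[
\cM(pm,\phi_a)-\chi(p)\,p\,\cM(m,\phi_a)=I(m,\phi_a)\cdot\begin{cases}2(p+1),&\Delta\ne\square,\\(p-1)\log p,&\Delta=\square.\end{cases}
\]
If $\sigma_\infty(a)\ne0$, the right side is non-zero. If $\phi_a$ vanishes on $Y(\R)\cap n_*^{-1}\Z^3$, then $E(n,\phi_a)=-\cM(n,\phi_a)$ for $n=m$ and $n=pm$. So one of these two errors is non-zero, and $\mathfrak C(F,w)>0$.\qed

\subsection{Proof of Theorem \ref{sharp1}}
Take $X=n$, and let $A$ be supported at $n$. The hypothesis gives
\begin{equation}\label{hyp}
E(n,\phi)\ll_{F,\phi}n^{1/2+\vartheta}
\end{equation}
for every $\phi$ supported in the positive octant. Translating $\y$ by an integer vector changes neither $N$ nor $\Delta$, so \eqref{hyp} holds for every $\phi$. Theorem \ref{sharp2}, applied to a weight for which $\phi_a=W_0(a)\phi$, shows that $\vartheta\ge0$.

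Suppose that $\vartheta<\theta$. Then there are a cuspidal $\pi$ of root number $+1$ and a prime $p$ such that $\pi_p$ is induced from $\eta_p|\cdot|^\alpha$, with $\eta_p^2=1$ and $\alpha>\vartheta$.

\emph{Step 1: choice of the torus.} Let $\eta$ be a quadratic character that is trivial at every place where $\pi$ is square-integrable. At the other places $\pi_\nu$ is a principal series, and twisting multiplies its root number by $\eta_\nu(-1)$. So $\pi\otimes\eta$ has root number $+1$. By Lemma \ref{twists}, we may replace $\pi$ by such a twist and assume that $\eta_p=1$ and $L(\frac12,\pi)\ne0$. Then
\[
\lambda_\pi(p)=p^\alpha+p^{-\alpha}>2 .
\]
A second application of the lemma gives a quadratic field, split at $p$ and at the square-integrable places, whose character $\chi$ satisfies $L(\frac12,\pi\otimes\chi)\ne0$. Let $\Z[\omega]$ be its ring of integers. Let $Y$ be the variety of $2\times2$ matrices with the same characteristic polynomial as $\omega$, and let $G=\PGL_2$. By Lemma \ref{period} and \eqref{unfold}, the equivariant map $\Phi\mapsto(\Sigma\Phi)_\pi$ is not zero.

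\emph{Step 2: choice of the form.} Since $\pi_p$ is unramified, the image of this map contains a non-zero vector fixed by $K_p=\PGL_2(\Z_p)$. By averaging, we may take $\Phi$ to be $K_p$-invariant. The operator $\mathsf T_p$ acts on the $K_p$-fixed vectors of $\pi$ by a scalar. So by \eqref{span} and Lemma \ref{good}, we may take the component of $\Phi$ at $p$ to be the indicator function of $M_2(\Z_p)$. Since $G(\Q_p)=G(\Q)K_p$, the function $(\Sigma\Phi)_\pi$ is non-zero at some $g$ with $g_p=1$. Replacing $\Phi$ by $g\Phi$, we obtain $(\Sigma\Phi)_\pi(1)\ne0$.

By linearity we may further assume that $\Phi=\phi\otimes\mathbf 1_{y_0+L\otimes\widehat\Z}$. Here $y_0$ is a $p$-integral rational matrix with the same trace as $\omega$, and $L$ is the lattice of trace zero matrices in $dM_2(\Z)$, for some $d$ prime to $p$. Take affine coordinates with origin $y_0$ and a basis of $L$. Homogenise the equation of $Y$ and clear denominators. The resulting form $F$ has $\det N\ne0$, its character is $\chi\ne1$, the prime $p$ is good, and $\Phi=\Phi_{1,\phi}$.

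\emph{Step 3: a pole.} Let $c$ be the spectral weight of $\cE\Phi$, given by Lemma \ref{expansion} for the set $S\setminus\{p\}$. Then $c(\pi)\ne0$. Fix $m$ coprime to $S\cup\{p\}$. Let $\mu_m$ be the image of the measure $c(\varpi)\lambda_\varpi^*(m)\,d\varpi$ under $\varpi\mapsto\lambda_\varpi(p)$. It is a finite complex measure on a compact real interval. For small $x$, Lemma \ref{good} gives
\[
\sum_{k\ge0}\frac{E(p^km,\phi)}{\sqrt{p^km}}\,x^k=\frac{1-p^{-1/2}x}{x}\int\frac{d\mu_m(\lambda)}{x+x^{-1}-\lambda}.
\]
By \eqref{hyp}, the left side is holomorphic in $|x|<p^{-\vartheta}$. The identity persists in the upper half of this disc, because $x+x^{-1}$ is not real there.

Let $x\to p^{-\alpha}$ along the curve $x+x^{-1}=\lambda_\pi(p)-i\delta$, with $\delta\downarrow0$. The left side stays bounded. Multiplying by $\delta$ and using dominated convergence, we find that $\mu_m(\{\lambda_\pi(p)\})=0$. Since $|\lambda_\xi(p)|\le2$ on $\Xi$, this says that
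\[
\sum_{\pi'\in\Pi:\ \lambda_{\pi'}(p)=\lambda_\pi(p)}c(\pi')\lambda^*_{\pi'}(m)=0
\]
for every $m$ coprime to $S\cup\{p\}$. The form $\mathcal Q$ of Proposition \ref{ms}, for the set $S\cup\{p\}$, is positive definite. Hence every coefficient $c(\pi')$ in this sum is zero. This contradicts $c(\pi)\ne0$.\qed

\end{document}
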